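\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\adeg}{\widehat{\deg}}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ess}{ess}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\oL}{\overline L}
\newcommand{\oM}{\overline M}
\newcommand{\oF}{\overline F}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

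\title[Arithmetic and algebraic degrees]{Sharp comparison of arithmetic and algebraic degrees of dominant rational self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a normal projective variety over a number field. Dang, Ghioca, Hu, Lesieutre and Satriano conjectured, and Song proved, that the arithmetic intersection numbers $\adeg_k(f^n)$ have the same exponential growth rate as $\max\{\deg_k(f^n),\deg_{k-1}(f^n)\}$.

We show that the two sequences agree up to a bounded factor in every codimension $k$ with $\lambda_k(f)\neq\lambda_{k-1}(f)$. If there are $c$ remaining codimensions, then in these $\adeg_k(f^n)$ exceeds each of the two algebraic degrees by a factor $O(n^{2c})$, and the exponent $2c$ is optimal. We deduce a best possible uniform bound for the heights of the iterated images of subvarieties of any dimension.
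\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X$ be a normal, geometrically integral projective variety of dimension $d\geqslant1$ over a number field $K$, and let $f\colon X\dashrightarrow X$ be a dominant rational map. The algebraic degrees $\deg_k(f^n)$ control how the iterates of $f$ increase the degrees of $k$-dimensional subvarieties. Their growth rates are the dynamical degrees $\lambda_k(f)=\lim_n\deg_k(f^n)^{1/n}$ (see \cite{DS05,Dang}).

Dang, Ghioca, Hu, Lesieutre and Satriano \cite{DGHLS} introduced arithmetic counterparts $\adeg_k(f^n)$, which play the same role for the heights of $(k-1)$-dimensional subvarieties, and their growth rates $\alpha_k(f)$. They proved that
\[
\alpha_k(f)\geqslant\max\{\lambda_k(f),\lambda_{k-1}(f)\},
\]
with equality for $k=1$, and conjectured equality for all $k$. Song \cite{Song} proved this conjecture. Recently Hu and Song \cite[Theorems 1.3 and 1.4]{HS}, building on \cite{HJ,Hu}, showed that
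\begin{equation}\label{eq:HS}
\alpha_k(f)^n\ll\adeg_k(f^n)\ll n^{2(k-r)(s-k)}\alpha_k(f)^n,
\end{equation}
where $[r,s]\ni k$ is a maximal interval on which $j\mapsto\log\alpha_j(f)$ is affine, and they gave an asymptotic formula for $k\in\{r,s\}$.

The estimate \eqref{eq:HS} depends only on the dynamical degrees, and for a given map it may leave a factor $n^{2k(d+1-k)}$ undetermined. The purpose of this paper is to compare $\adeg_k(f^n)$ with the actual algebraic degrees of $f^n$, in every codimension.

\subsection{Examples}

Affine maps of abelian varieties indicate what to expect.

\begin{example}
Let $E$ be an elliptic curve and $P\in E(K)$ a point of infinite order. The map $x\mapsto2x+P$ is conjugate to $x\mapsto2x$, so heights and degrees both grow like $4^n$. For $x\mapsto x+P$ the degrees are bounded, while heights grow like $n^2$. The discrepancy appears in the case where $\lambda_1=\lambda_0$.
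\end{example}

\begin{example}
Let $f(x_1,x_2,x_3)=(x_1+x_2,\,x_2+x_3,\,x_3+P)$ on $E^3$. All dynamical degrees are $1$. By Proposition~\ref{prop:sharp} and its proof, the orders of magnitude are
\[
(\deg_k(f^n))_{k=0}^3:\quad 1,\ n^4,\ n^4,\ 1,\qquad\qquad
(\adeg_k(f^n))_{k=0}^4:\quad 1,\ n^6,\ n^8,\ n^6,\ 1.
\]
Thus the discrepancy increases with the number of equal dynamical degrees.
\end{example}

\subsection{Definitions}

Fix an integral flat projective model $\cX$ of $X$ over $\mathcal O_K$ and an arithmetically ample Hermitian line bundle $\oH$ on $\cX$, with generic fiber $H$. We divide all arithmetic intersection numbers by $[K:\bQ]$. For a dominant rational self-map $g$ of $X$, let $\pi_1,\pi_2$ be the projections from the normalized closure of its graph in $\cX\times\cX$. As in \cite{DGHLS}, put
\[
\deg_k(g)=\pi_2^*H^k\cdot\pi_1^*H^{d-k},\qquad
\adeg_k(g)=\pi_2^*\oH^k\cdot\pi_1^*\oH^{d+1-k}.
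\]

A subvariety is an integral closed subscheme of $X$; subvarieties over $\overline K$ are covered by taking the union of their conjugates. If $V$ has dimension $k-1$ and closure $\cV\subset\cX$, we write $\deg V=H^{k-1}\cdot V$ and $h(V)=\oH^k\cdot\cV$, and we extend $h$ linearly to cycles. When $V$ is not contained in the indeterminacy locus $I(g)$, the cycle $g_*V$ is the pushforward by $\pi_2$ of the strict transform of $V$. The absolute height on $X(\overline K)$ given by $\oH$ is denoted by $h_X$. For a function $\varphi$ on the $\overline K$-points of a dense open subset of $X$, the \emph{essential minimum} $\ess(\varphi)$ is the infimum of the numbers $T$ for which $\{\varphi\leqslant T\}$ is Zariski dense.

The sequence $\lambda_j=\lambda_j(f)$ is log-concave, so there are unique $0\leqslant u\leqslant v\leqslant d$ with
\[
\lambda_0<\dots<\lambda_u=\dots=\lambda_v>\dots>\lambda_d.
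\]
Set $\lambda=\lambda_u$ and $c=v-u$. We call $k$ \emph{resonant} if $\lambda_k=\lambda_{k-1}$, that is, if $u<k\leqslant v$. There are $c$ resonant codimensions, and $c=0$ means that $f$ is cohomologically hyperbolic. Unless stated otherwise, the constants in $\ll$ and $\asymp$ depend only on $f$ and $\oH$.

\subsection{Results}

Away from resonance, the formula conjectured in \cite{DGHLS} holds before taking $n$-th roots.

\begin{thmx}\label{thmA}
If $1\leqslant k\leqslant d$ and $\lambda_k(f)\neq\lambda_{k-1}(f)$, then
\[
\adeg_k(f^n)\asymp\max\{\deg_k(f^n),\deg_{k-1}(f^n)\}\qquad(n\geqslant1).
\]
More precisely, $\adeg_k(f^n)\asymp\deg_k(f^n)$ for $k\leqslant u$, and $\adeg_k(f^n)\asymp\deg_{k-1}(f^n)$ for $k>v$.
\end{thmx}

When $k$ is an endpoint of the interval in \eqref{eq:HS}, this follows from \cite{HS}. For the other $k$, the order of magnitude of the algebraic degrees is not known in general, and our proof does not require it.

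\begin{thmx}\label{thmB}
If $\lambda_k(f)=\lambda_{k-1}(f)$, then for $n\geqslant1$,
\[
\max\{\deg_k(f^n),\deg_{k-1}(f^n)\}\ll\adeg_k(f^n)\ll n^{2c}\min\{\deg_k(f^n),\deg_{k-1}(f^n)\}.
\]
For no $c\geqslant1$ does this statement hold with a smaller exponent in place of $2c$.
\end{thmx}

The exponent $2c$ is attained at the first and last resonant codimensions. To obtain the best exponent for each $k$ separately, we use a condition on the algebraic degrees alone:
\begin{equation}\label{eq:R}\tag{R}
\text{for each $u<j<v$ there is a real number $\ell_j$ with }\deg_j(f^n)\asymp n^{\ell_j}\lambda^n.
\end{equation}
This is vacuous if $c\leqslant1$. It holds for endomorphisms of smooth varieties by the Jordan normal form, and for monomial maps by \cite{FW,Lin}. It also holds for all maps of surfaces: there $c=2$ forces $f$ to be birational with $\lambda_1=1$, and \cite{DF} applies.

\begin{thmx}\label{thmC}
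Let $k$ be resonant, and put $i=k-u$ and $i'=v+1-k$.
\begin{enumerate}[{\em (1)}]
\item If \eqref{eq:R} holds, then
\[
\adeg_k(f^n)\ll\min\{n^{2i}\deg_k(f^n),\ n^{2i'}\deg_{k-1}(f^n)\}.
\]
Both exponents are optimal for all possible values of $(d,u,v,k)$.
\item For arbitrary $f$, the bound $\deg_k(f^n)\ll n^\ell\lambda^n$ implies $\adeg_k(f^n)\ll n^{\ell+4i-2}\lambda^n$, and the bound $\deg_{k-1}(f^n)\ll n^\ell\lambda^n$ implies $\adeg_k(f^n)\ll n^{\ell+4i'-2}\lambda^n$.
\end{enumerate}
\end{thmx}

We know of no map for which \eqref{eq:R} fails, but we have not been able to remove it from (1). No other result of this paper assumes it.

Resonant or not, each arithmetic degree is determined up to a constant by the algebraic degrees and the heights of points.

\begin{thmx}\label{thmD}
For every dominant rational self-map $g$ of $X$ and every $1\leqslant k\leqslant d$,
\[
\adeg_k(g)\asymp\ess\bigl(\deg_k(g)\,h_X+\deg_{k-1}(g)\,h_X\circ g\bigr),
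\]
with constants depending only on $d$.
\end{thmx}

The same computation turns our upper bounds into the existence of small points.

\begin{corx}\label{corE}
There is $C>0$ such that, for every $n\geqslant1$, the points $x\in X(\overline K)\setminus I(f^n)$ with $h_X(x)\leqslant C$ and $h_X(f^n(x))\leqslant Cn^{2c}$ are Zariski dense.
\end{corx}

Finally we pass to subvarieties.

\begin{thmx}\label{thmF}
There is $C>0$, depending only on $(\cX,\oH)$, such that the following holds for every dominant rational self-map $g$ and every $1\leqslant k\leqslant d$.
\begin{enumerate}[{\em (1)}]
\item Every subvariety $V\not\subset I(g)$ of dimension $k-1$ satisfies
\[
h(g_*V)\leqslant C\bigl(\deg_k(g)\,h(V)+\adeg_k(g)\deg V\bigr).
\]
\item Conversely, if $a,b\geqslant0$ and $h(g_*V)\leqslant a\,h(V)+b\deg V$ for all such $V$, then $\deg_k(g)\leqslant Ca$ and $\adeg_k(g)\leqslant C(a+b)$.
\end{enumerate}
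\end{thmx}

Since $\deg V\ll h(V)$, part (2) says that (1) is optimal up to a constant, among bounds linear in $h(V)$ and $\deg V$, for each individual map. With Theorem~\ref{thmA} we obtain the bounds
\[
h(f^n_*V)\ll
\begin{cases}
\deg_k(f^n)\,h(V)&\text{if }\lambda_k>\lambda_{k-1},\\
\deg_k(f^n)\,h(V)+\deg_{k-1}(f^n)\deg V&\text{if }\lambda_k<\lambda_{k-1},
\end{cases}
\]
which are uniform in $n$ and $V$ and optimal in the same sense. Song \cite{Song} proved that the exponential growth rate of $h(f^n_*V)$ is at most $\alpha_k(f)$, as predicted in \cite{DGHLS}. For points, Hu and Song \cite{HS} proved $h_X(f^n(x))\ll\adeg_1(f^n)h_X(x)$ and combined it with \eqref{eq:HS}.

Let us describe the method. Following Song \cite{Song}, we view the algebraic degrees as arithmetic intersection numbers with a constant metric $\oF$. The four-point Ptolemy inequality was brought into the study of degree growth by Hu and Jiang \cite{HJ}, and it is used in \cite{Hu,HS} to bound second differences of $\log\deg_k(f^n)$ and of $\log\adeg_k(f^n)$. Our main observation is that placing $\oF$ at one of the four points bounds the \emph{first} differences of the \emph{ratios} of arithmetic to algebraic degrees (Lemma~\ref{lem:main}). These ratios are also monotone in $k$ up to constants, so an estimate in one codimension spreads to the others.

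\section{On the ratios of arithmetic and algebraic degrees}

\subsection{Line bundles along an orbit}

We use the projection formula and the restriction formula of \cite[\S2.3]{BGS}. The latter says that for a nonzero section $s$ of $\oM$ on an arithmetic variety $\cZ$, and a product $\Psi$ of $\dim\cZ-1$ Hermitian line bundles with curvature form $\omega_\Psi$,
\begin{equation}\label{eq:restrict}
\Psi\cdot\oM\cdot\cZ=\Psi\cdot\divi(s)-\frac1{[K:\bQ]}\int_{\cZ(\mathbf C)}\log\|s\|\,\omega_\Psi.
\end{equation}
If the factors of $\Psi$ are nef and $\|s\|\leqslant1$, then the integral term and all components of $\divi(s)$ contribute nonnegatively to the right side.

Let $\cY_N$ be the normalized closure in $\cX^{N+1}$ of the graph of $(f,\dots,f^N)$. Let $\oL_0,\dots,\oL_N$ be the pullbacks of $\oH$ from the factors. They are nef, and their generic fibers $L_i$ are nef and big. Their intersection numbers do not change when $N$ is increased. Let $\oF$ be the trivial bundle with $\|1\|=e^{-1}$. It is nef, and $\oF\cdot\oM_1\cdots\oM_d=M_1\cdots M_d$. We need three facts about products of $d+1$ of the classes $\oF,\oL_0,\oL_1,\dots$

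\begin{enumerate}[(P1)]
\item Raising all indices by one multiplies such a product by $\lambda_d$.
\item There is a constant $\kappa$ such that replacing one factor $\oL_i$ by $\oL_{i+1}$, $\oL_{i-1}$ or $\oF$ multiplies such a product by at most $\kappa$.
\item If $\Omega$ is a product of $d-1$ of the $\oL_i$, then the form $\pair AB=A\cdot B\cdot\Omega$ on Hermitian $\bQ$-line bundles is negative semidefinite on $\oF^\perp$.
\end{enumerate}

Property (P1) is the projection formula for the map $\cY_{N+1}\to\cY_N$ forgetting the first coordinate, which has degree $\lambda_d$. Property (P3) is the arithmetic Hodge index theorem \cite[Theorem 3.2]{YZ}.

For (P2), recall Yuan's theorem \cite[Theorem 2.2]{Yuan}: if $A,B$ are nef and $A^{d+1}>(d+1)A^d\cdot B$, then $A-B$ is big. Both $\oL_0^{d+1}$ and $\oL_1^{d+1}$ are positive. So for a large integer $\kappa$, some multiples of $\kappa\oL_0-\oL_1$ and $\kappa\oL_1-\oL_0$ have nonzero sections of norm at most $1$ on $\cY_1$. Pull them back by the dominant maps $\cY_N\to\cY_1$ given by two consecutive coordinates, and apply \eqref{eq:restrict}. Lastly, $\kappa\oH-\oF$ is nef for large $\kappa$, because $\oH$ is arithmetically ample. This completes the proof of (P2), and it also gives $\deg V\leqslant\kappa h(V)$ and $h_X\geqslant\kappa^{-1}$.

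\subsection{Two technical lemmas}

The first lemma is a form of the Ptolemy inequality (cf.\ \cite{HJ,Hu}).

\begin{lemma}\label{lem:ptolemy}
Let $\pair\cdot\cdot$ be a real-valued symmetric bilinear form on a $\bQ$-vector space, negative semidefinite on $N^\perp$ for some vector $N$. For vectors with nonnegative square and positive rational pairing with $N$, put
\[
\rho(A,B)=\sqrt{\frac{\pair AB}{\pair AN\pair BN}}.
\]
Then $\rho$ satisfies the triangle inequality, and $\rho(A,A)^2\leqslant2\rho(A,B)^2$.
\end{lemma}

\begin{proof}
Rescale the vectors so that they pair to $1$ with $N$. On $N^\perp$, the function $\|x\|=\sqrt{-\pair xx}$ is a seminorm, and
\[
2\rho(A,B)^2=\|A-B\|^2+\pair AA+\pair BB.
\]
This gives the last assertion. For a third vector $A'$, Minkowski's inequality gives
\begin{align*}
\sqrt2\,\rho(A,B)&\leqslant\sqrt{\|A-A'\|^2+\pair AA}+\sqrt{\|A'-B\|^2+\pair BB}\\
&\leqslant\sqrt2\,\bigl(\rho(A,A')+\rho(A',B)\bigr).\qedhere
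\end{align*}
\end{proof}

For $n\geqslant0$ write
\[
D_k(n)=\deg_k(f^n)=\oF\cdot\oL_n^k\cdot\oL_0^{d-k},\qquad
\widehat D_k(n)=\adeg_k(f^n)=\oL_n^k\cdot\oL_0^{d+1-k},
\]
and introduce the sequences
\[
p_k=\frac{\widehat D_k}{D_k}\ \ (0\leqslant k\leqslant d),\qquad
q_k=\frac{\widehat D_k}{D_{k-1}}\ \ (1\leqslant k\leqslant d+1),\qquad
\sigma_k=\frac{D_k}{D_{k-1}}=\frac{q_k}{p_k}\ \ (1\leqslant k\leqslant d).
\]
The sequences $p_0$ and $q_{d+1}$ are constant, equal to $\oH^{d+1}/H^d$. By (P2),
\begin{equation}\label{eq:lower}
p_k\geqslant\kappa^{-1},\qquad q_k\geqslant\kappa^{-1}.
\end{equation}
These are the known lower bounds in Theorems~\ref{thmA} and~\ref{thmB} (cf.\ \cite{DGHLS,Song}).

\begin{lemma}\label{lem:main}
For $1\leqslant k\leqslant d$ and $n\geqslant0$, we have
\begin{gather}
p_{k-1}(n)\leqslant2p_k(n),\qquad q_{k+1}(n)\leqslant2q_k(n),\label{eq:mono}\\
\bigl|\sqrt{p_k(n+1)}-\sqrt{p_k(n)}\bigr|\ll\sqrt{q_{k+1}(n)/\sigma_k(n)},\label{eq:p}\\
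\bigl|\sqrt{q_k(n+1)}-\sqrt{q_k(n)}\bigr|\ll\sqrt{p_{k-1}(n)\,\sigma_k(n)}.\label{eq:q}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:ptolemy} to the forms in (P3), with $N=\oF$. Sequences written without an argument are evaluated at $n$. For $\Omega=\oL_n^{k-1}\oL_0^{d-k}$ we have
\[
\rho(\oL_0,\oL_0)^2=\frac{p_{k-1}}{D_{k-1}},\qquad
\rho(\oL_0,\oL_n)^2=\frac{p_k}{D_{k-1}}=\frac{q_k}{D_k},\qquad
\rho(\oL_n,\oL_n)^2=\frac{q_{k+1}}{D_k},
\]
and \eqref{eq:mono} follows. For any $\Omega$, the inequality $|\rho(A',B)-\rho(A,B)|\leqslant\rho(A,A')$ reads
\begin{equation}\label{eq:step}
\left(\sqrt{\frac{\pair{A'}B}{\pair{A'}\oF}}-\sqrt{\frac{\pair AB}{\pair A\oF}}\right)^2
\leqslant\frac{\pair A{A'}\pair B\oF}{\pair A\oF\pair{A'}\oF}.
\end{equation}

To prove \eqref{eq:p}, consider
\[
R_j=\frac{\oL_{n+1}^j\oL_n^{k-j}\oL_0^{d-k}\cdot\oL_0}{\oL_{n+1}^j\oL_n^{k-j}\oL_0^{d-k}\cdot\oF}\qquad(0\leqslant j\leqslant k).
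\]
Then $R_0=p_k(n)$ and $R_k=p_k(n+1)$. For $j<k$, take $\Omega=\oL_{n+1}^j\oL_n^{k-1-j}\oL_0^{d-k}$ and $(A,A',B)=(\oL_n,\oL_{n+1},\oL_0)$ in \eqref{eq:step}. The left side is $(\sqrt{R_{j+1}}-\sqrt{R_j})^2$. By (P2), replacing every $\oL_{n+1}$ by $\oL_n$ changes the right side by a bounded factor, and it then becomes $\widehat D_{k+1}D_{k-1}/D_k^2=q_{k+1}/\sigma_k$. Take square roots and sum over $j$.

To prove \eqref{eq:q}, consider instead
\[
R_j=\frac{\oL_0^j\oL_1^{d+1-k-j}\oL_{n+1}^{k-1}\cdot\oL_{n+1}}{\oL_0^j\oL_1^{d+1-k-j}\oL_{n+1}^{k-1}\cdot\oF}\qquad(0\leqslant j\leqslant d+1-k).
\]
Now $R_0=q_k(n)$ by (P1), and $R_{d+1-k}=q_k(n+1)$. For $j\leqslant d-k$, take $\Omega=\oL_0^j\oL_1^{d-k-j}\oL_{n+1}^{k-1}$ and $(A,A',B)=(\oL_1,\oL_0,\oL_{n+1})$. The left side of \eqref{eq:step} is again $(\sqrt{R_{j+1}}-\sqrt{R_j})^2$. After replacing every $\oL_0$ by $\oL_1$ and using (P1), the right side becomes $\widehat D_{k-1}D_k/D_{k-1}^2=p_{k-1}\sigma_k$. We conclude as before.
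\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Put $\mu_k=\lambda_k/\lambda_{k-1}$, so that $\sigma_k(n)=\mu_k^ne^{o(n)}$. We first show that
\begin{equation}\label{eq:subexp}
p_k(n)\leqslant e^{o(n)}\quad(0\leqslant k\leqslant v),\qquad
q_k(n)\leqslant e^{o(n)}\quad(u<k\leqslant d+1).
\end{equation}
This amounts to Song's theorem, which we recover as follows. The sequence $p_0$ is constant. Let $1\leqslant k\leqslant v$, so that $\mu_k\geqslant1$, and suppose $p_{k-1}(n)\leqslant e^{o(n)}$. Summing \eqref{eq:q} gives $q_k(n)\leqslant\mu_k^ne^{o(n)}$, whence $p_k=q_k/\sigma_k\leqslant e^{o(n)}$. Likewise $q_{d+1}$ is constant. Let $u<k\leqslant d$, so that $\mu_k\leqslant1$, and suppose $q_{k+1}(n)\leqslant e^{o(n)}$. Summing \eqref{eq:p} gives $p_k(n)\leqslant\mu_k^{-n}e^{o(n)}$, whence $q_k\leqslant e^{o(n)}$.

If $u\geqslant1$, then $\mu_u>1$. By \eqref{eq:subexp}, the right side of \eqref{eq:p} for $k=u$ decays exponentially, so $p_u$ is bounded. If $v<d$, then $\mu_{v+1}<1$. The right side of \eqref{eq:q} for $k=v+1$ decays exponentially, so $q_{v+1}$ is bounded. These conclusions are trivial for $u=0$ and for $v=d$ respectively. By \eqref{eq:mono},
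\begin{equation}\label{eq:bounded}
p_k\ll1\quad(0\leqslant k\leqslant u),\qquad q_k\ll1\quad(v<k\leqslant d+1).
\end{equation}
Together with \eqref{eq:lower}, this proves the theorem.
\qed

\section{On the resonant codimensions}

Throughout this section $c\geqslant1$.

\subsection{Upper bounds for the algebraic degrees}

The next lemma and its method are due to Hu \cite[Theorems 1.1 and 1.8]{Hu}, except that in (3) we allow polynomial growth at the two ends. We include the proof. Put $a_j(n)=\log(D_j(n)/\lambda_j^n)$, which is $o(n)$, and write $\Delta^2a(n)=a(n+1)-2a(n)+a(n-1)$.

\begin{lemma}\label{lem:geom}
The following assertions hold.
\begin{enumerate}[{\em (1)}]
\item There is $C_0$ such that $|\Delta^2a_j(n)|\leqslant C_0\sqrt{D_{j-1}(n)D_{j+1}(n)}/D_j(n)$ for $0<j<d$ and $n\geqslant1$.
\item We have $D_u(n)\asymp D_v(n)\asymp\lambda^n$, and $D_j(n)\gg\lambda^n$ for $u\leqslant j\leqslant v$.
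\item Let $u\leqslant r<s\leqslant v$, and suppose $D_r(n)\ll n^{\beta_r}\lambda^n$ and $D_s(n)\ll n^{\beta_s}\lambda^n$. Then $D_j(n)\ll n^{\beta_j}\lambda^n$ for $r\leqslant j\leqslant s$, where
\[
\beta_j=\frac{(s-j)\beta_r+(j-r)\beta_s}{s-r}+2(j-r)(s-j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $0\leqslant x<j$ and $0\leqslant y<d-j$, let $\pair\cdot\cdot$ be the intersection form on the generic fiber defined by $L_{n+1}^xL_n^{j-1-x}L_0^yL_1^{d-j-1-y}$, and put
\[
\chi_{x,y}=\frac{\pair{L_{n+1}}{L_0}\pair{L_n}{L_1}}{\pair{L_{n+1}}{L_1}\pair{L_n}{L_0}}.
\]
The product of the $\chi_{x,y}$ telescopes, and by (P1) its logarithm is $\Delta^2a_j(n)$. By the classical Hodge index theorem, Lemma~\ref{lem:ptolemy} applies with $N=L_1$. Using (P2), we get $\chi_{x,y}\asymp1$ and
\[
|\sqrt{\chi_{x,y}}-1|=\frac{|\rho(L_{n+1},L_0)-\rho(L_n,L_0)|}{\rho(L_n,L_0)}
\leqslant\frac{\rho(L_n,L_{n+1})}{\rho(L_n,L_0)}\ll\frac{\sqrt{D_{j-1}(n)D_{j+1}(n)}}{D_j(n)}.
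\]
The same bound therefore holds for $|\log\chi_{x,y}|$.

(2) Let $j\in\{u,v\}$. If $j\in\{0,d\}$, then $a_j$ is constant. Otherwise $\lambda_j^2>\lambda_{j-1}\lambda_{j+1}$, so by (1) the differences $a_j(n+1)-a_j(n)$ converge exponentially fast. Their limit is $0$ because $a_j(n)=o(n)$. Hence $a_j$ is bounded. The lower bound follows from the log-concavity of $j\mapsto D_j(n)$.

(3) By (2), we have $\beta_r,\beta_s\geqslant0$. Choose $M\geqslant0$ with $C_0e^{-M}<2$. Choose $M'$ such that $a_j(n)\leqslant\beta_j\log(n+1)+M'$ whenever $n=0$ or $j\in\{r,s\}$. For $\epsilon>0$ set
\[
b_j(n)=\beta_j\log(n+1)+M(j-r)(s-j)+M'+\epsilon n.
\]
Suppose that $a_j(n)-b_j(n)$ is positive somewhere. Since it tends to $-\infty$ with $n$, it attains its maximum, at a pair with $r<j<s$ and $n\geqslant1$. There $\beta_j\geqslant2$, and maximality gives
\begin{gather*}
\Delta^2a_j(n)\leqslant\beta_j\log\bigl(1-(n+1)^{-2}\bigr)\leqslant-2(n+1)^{-2},\\
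a_{j-1}(n)+a_{j+1}(n)-2a_j(n)\leqslant-4\log(n+1)-2M.
\end{gather*}
By (1), the second line implies $|\Delta^2a_j(n)|\leqslant C_0e^{-M}(n+1)^{-2}$, contradicting the first. Thus $a_j\leqslant b_j$, and we let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Sum \eqref{eq:q} in codimension $u+1$ and \eqref{eq:p} in codimension $v$, using \eqref{eq:bounded}. With \eqref{eq:mono} and Lemma~\ref{lem:geom}(2), we obtain for every resonant $k$ and every $n\geqslant1$,
\begin{equation}\label{eq:sums}
\sqrt{q_k(n)}\ll\sum_{m=0}^{n-1}\sqrt{D_{u+1}(m)/\lambda^m},\qquad
\sqrt{p_k(n)}\ll\sum_{m=0}^{n-1}\sqrt{D_{v-1}(m)/\lambda^m}.
\end{equation}
By Lemma~\ref{lem:geom}(3) on $[u,v]$ with $\beta_u=\beta_v=0$, every summand is $O(n^{c-1})$. Hence $p_k(n)$ and $q_k(n)$ are $O(n^{2c})$, which is the upper bound. The lower bound is \eqref{eq:lower}. Optimality follows from Proposition~\ref{prop:sharp} below, with $k=u+1$.
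\qed

\subsection{Proof of Theorem \ref{thmC}}

(1) Put $\ell_u=\ell_v=0$. By Lemma~\ref{lem:geom}(2), all $\ell_j$ are nonnegative, and $\sigma_k(n)\asymp n^{\gamma_k}$ with $\gamma_k=\ell_k-\ell_{k-1}$. Lemma~\ref{lem:geom}(3) on $[u,k]$ and on $[k-1,v]$ gives
\[
\ell_{k-1}\leqslant\tfrac{i-1}{i}\,\ell_k+2(i-1),\qquad
\ell_k\leqslant\tfrac{i'-1}{i'}\,\ell_{k-1}+2(i'-1).
\]
Therefore
\begin{equation}\label{eq:gamma}
-2(i-1)\leqslant\gamma_k\leqslant2(i'-1).
\end{equation}

We prove $p_k(n)\ll n^{2(k-u)}$ by increasing induction on $k$, starting from $p_u\ll1$. If $p_{k-1}(n)\ll n^{2(i-1)}$, then \eqref{eq:q} and \eqref{eq:gamma} give
\[
\sqrt{q_k(n)}\ll1+\sum_{m=1}^{n-1}m^{i-1+\gamma_k/2}\ll n^{i+\gamma_k/2},
\]
so $p_k=q_k/\sigma_k\ll n^{2i}$. We prove $q_k(n)\ll n^{2(v+1-k)}$ by decreasing induction, starting from $q_{v+1}\ll1$. If $q_{k+1}(n)\ll n^{2(i'-1)}$, then \eqref{eq:p} and \eqref{eq:gamma} give $\sqrt{p_k(n)}\ll n^{i'-\gamma_k/2}$, so $q_k\ll n^{2i'}$. Optimality is Proposition~\ref{prop:sharp}.

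(2) Suppose $D_k(n)\ll n^\ell\lambda^n$. Lemma~\ref{lem:geom}(3) on $[u,k]$ gives
\[
D_{u+1}(n)\ll n^{\ell/i+2(i-1)}\lambda^n,\qquad
D_{k-1}(n)\ll n^{\ell(i-1)/i+2(i-1)}\lambda^n.
\]
By \eqref{eq:sums}, the first bound yields $q_k(n)\ll n^{\ell/i+2i}$. Hence $\widehat D_k=q_kD_{k-1}\ll n^{\ell+4i-2}\lambda^n$. If instead $D_{k-1}(n)\ll n^\ell\lambda^n$, the same argument on $[k-1,v]$ gives $p_k(n)\ll n^{\ell/i'+2i'}$ and $D_k(n)\ll n^{\ell(i'-1)/i'+2(i'-1)}\lambda^n$, and we use $\widehat D_k=p_kD_k$.
\qed

\section{On heights of points and subvarieties}

When we consider a single map $g$, the symbols $\cY_1$, $\oL_0$, $\oL_1$, $D_k$, $\widehat D_k$, $p_k$, $q_k$, $\sigma_k$ refer to $f=g$ and $n=1$.

\subsection{Proofs of Theorem \ref{thmD} and Corollary \ref{corE}}

For rational $t>0$, put $\oM=\oL_1+t\oL_0$ and $e(t)=\ess(h_X\circ g+th_X)$. The class $\oM$ is nef and its underlying line bundle is ample. So Zhang's theorem on successive minima \cite[Theorem 5.2]{Zhang} gives
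\[
e(t)\leqslant\frac{\oM^{d+1}}{M^d}=\frac{\sum_j\binom{d+1}j\widehat D_jt^{d+1-j}}{\sum_j\binom djD_jt^{d-j}}\leqslant(d+1)\,e(t).
\]
Fix $0\leqslant r\leqslant d$. We have $\widehat D_jt^{d+1-j}\leqslant tp_jM^d$ for $j\leqslant r$, and $\widehat D_jt^{d+1-j}\leqslant q_jM^d$ for $j>r$. By \eqref{eq:mono}, there is a constant $C_d$ depending only on $d$ with
\begin{equation}\label{eq:ess}
e(t)\leqslant C_d\,(tp_r+q_{r+1}).
\end{equation}

Take $t=\sigma_k$ and $r=k$. Then $e(t)\leqslant3C_dq_k$. By log-concavity, $D_jt^{d-j}$ is maximal at $j=k-1$, so $M^d\leqslant2^dD_{k-1}t^{d+1-k}$. Since $\oM^{d+1}\geqslant\widehat D_kt^{d+1-k}$, we get $q_k\leqslant2^d(d+1)e(t)$. Multiplying both estimates by $D_{k-1}$ proves Theorem~\ref{thmD}.

For the corollary, take $g=f^n$, $t=n^{2c}$ and $r=u$ in \eqref{eq:ess}. By \eqref{eq:bounded} and Theorem~\ref{thmB}, we have $p_u(n)\ll1$ and $q_{u+1}(n)\ll n^{2c}$. So $h_X\circ f^n+n^{2c}h_X\leqslant Cn^{2c}$ on a Zariski dense set, and both summands are positive.
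\qed

\subsection{Optimality of the exponents}

Since all dynamical degrees are at least $1$, the equality $u=0$ forces $v=d$. The following proposition thus covers every triple $(d,u,v)$ that can occur with $c\geqslant1$.

\begin{proposition}\label{prop:sharp}
Let $1\leqslant u<v\leqslant d$ or $(u,v)=(0,d)$. There is a surjective self-morphism $f$ of a $d$-dimensional abelian variety, with these values of $u$ and $v$ and satisfying \eqref{eq:R}, such that for all $u<k\leqslant v$,
\[
\adeg_k(f^n)\asymp n^{2(k-u)}\deg_k(f^n)\asymp n^{2(v+1-k)}\deg_{k-1}(f^n).
\]
\end{proposition}

\begin{proof}
Let $E$ be an elliptic curve and $P\in E(K)$ a point of infinite order. If $u\geqslant1$, let $B$ be the companion matrix of $z^{d-c}+3z^{d-v}+1$. By Rouch\'e's theorem, it has $d-v$ eigenvalues inside the unit circle and $u$ outside, and none is zero. If $u=0$, let $B$ be the empty matrix. On $X=E^{d-c}\times E^c$, with $H$ a multiple of the product polarization, define
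\[
f(y,x_1,\dots,x_c)=(By,\ x_1+x_2,\ \dots,\ x_{c-1}+x_c,\ x_c+P).
\]
The linear part is $B\oplus J$, where $J$ is a unipotent Jordan block of size $c$. Computing with translation-invariant forms gives $D_j(n)\asymp\|\bigwedge^j(B\oplus J)^n\|^2$, so $u$ and $v$ are as prescribed. The spectral radius of $\bigwedge^aB$ is maximal only for $a=u$, where it is attained by a single simple eigenvalue. Moreover $\|\bigwedge^iJ^n\|\asymp n^{i(c-i)}$, since $i(c-i)$ is the highest weight of the $\mathfrak{sl}_2$-module $\bigwedge^i\operatorname{Sym}^{c-1}$. Hence
\[
D_{u+i}(n)\asymp n^{2i(c-i)}\lambda^n\qquad(0\leqslant i\leqslant c).
\]
In particular \eqref{eq:R} holds. Fix $k=u+i$ with $1\leqslant i\leqslant c$, so that $\sigma_k(n)\asymp n^{2(c+1-2i)}$. By the upper bound in Theorem~\ref{thmC}(1), it remains to prove $q_k(n)\gg n^{2(c+1-i)}$.

Let $\theta\colon E(\overline K)\to\mathbf R$ be the N\'eron--Tate pairing with $P$, scaled so that $\theta(P)=1$. For $z\in X(\overline K)$, put $\phi(m)=\theta(x_1(f^mz))$. The $j$-th forward difference of $\phi$ is $\theta(x_{j+1}(f^mz))$ for $j<c$, and it is $1$ for $j=c$. So $\phi$ is a polynomial of degree $c$ with leading coefficient $1/c!$. By the Cauchy--Schwarz inequality, $\phi(m+j)^2\ll h_X(f^mz)$ for $0\leqslant j<c$, uniformly in $m$ and $z$.

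For $n\geqslant2c$, Lagrange interpolation on $S=\{0,\dots,c-i\}\cup\{n,\dots,n+i-1\}$ gives
\[
\frac1{c!}=\sum_{m\in S}\frac{\phi(m)}{\prod_{m'\in S\setminus\{m\}}(m-m')}
\ll\frac{\sqrt{h_X(z)}}{n^i}+\frac{\sqrt{h_X(f^nz)}}{n^{c+1-i}}.
\]
Thus $\sigma_k(n)h_X(z)+h_X(f^nz)\gg n^{2(c+1-i)}$ for every $z$. Theorem~\ref{thmD} now gives the required bound for $q_k(n)$.
\end{proof}

The last display with $i=1$ shows that the exponent in Corollary~\ref{corE} is optimal as well.

\subsection{Proof of Theorem \ref{thmF}}

(1) We reduce to the diagonal, as in the usual proofs of B\'ezout inequalities. Fix once and for all an integer $m\geqslant1$ and sections $x_0,\dots,x_d\in H^0(\cX,m\mathcal H)$ defining a finite morphism $\psi\colon X\to\mathbb P^d$.

The scheme $\cW=\cY_1\times_{\mathcal O_K}\cV$ is flat over $\mathcal O_K$ with integral generic fiber $W$, so it is an arithmetic variety of dimension $d+k$. Let $y,z\colon\cW\to\cX$ be the maps given by $\pi_1$ and by the second factor, and put $\overline N=z^*\oH$. After renumbering, $x_0$ does not vanish identically on $V$. The sections
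\[
s_j=x_j(y)x_0(z)-x_0(y)x_j(z)\qquad(1\leqslant j\leqslant d)
\]
have norm at most $1$ in the nef bundle $\oM=m(\oL_0+\overline N)+m'\oF$, where $m'\geqslant0$ depends only on the $x_j$.

Let $Z\subset W$ be the closure of $\{((x,g(x)),x):x\in V\setminus I(g)\}$. It has codimension $d$. Near its generic point, $W$ is an open subset of $X\times V$, and the common zero locus of the $s_j$ is $\{\psi(y)=\psi(z)\}$, which is quasi-finite over $V$. So $s_1,\dots,s_d$ give a system of parameters of the local ring of $W$ at $Z$. Hence there is a chain of subvarieties $W=W_0\supset\dots\supset W_d=Z$ such that $s_j$ is nonzero on $W_{j-1}$ and $W_j$ is a component of its divisor. Applying \eqref{eq:restrict} to the closures $\cW_j$ gives
\[
\oL_1^k\cdot\oM^{d-j}\cdot\cW_j\leqslant\oL_1^k\cdot\oM^{d-j+1}\cdot\cW_{j-1}\qquad(1\leqslant j\leqslant d).
\]
Since $\kappa\oL_0-\oF$ is nef, for a constant $\kappa$ depending only on $\oH$, it follows that
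\[
h(g_*V)=\oL_1^k\cdot\cW_d\leqslant\oL_1^k\cdot\oM^d\cdot\cW
\leqslant(m+m'\kappa)^d\sum_{j=0}^d\binom dj\,\oL_1^k\cdot\oL_0^{d-j}\cdot\overline N^j\cdot\cW.
\]
By the formula for intersection numbers on a product \cite[\S2.3]{BGS}, the last intersection number equals $\adeg_k(g)\deg V$ for $j=k-1$, equals $\deg_k(g)h(V)$ for $j=k$, and vanishes otherwise. This proves (1).

\smallskip
(2) We use the arithmetic Demailly approximation theorem of Qu and Yin \cite[Theorem 1.5]{QY}, in the way it is used in \cite[\S2]{Song}. It states the following. Let $\overline A$ be arithmetically ample on a normal, generically smooth arithmetic variety of dimension at least $2$, and let $T$ be a proper closed subset of the generic fiber. Then there are sections $s_\nu$ of multiples $n_\nu\overline A$ such that $n_\nu^{-1}\log\|s_\nu\|\to0$ in $L^1$, and $\divi(s_\nu)$ has no vertical component and contains no component of $T$.

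Call an integral closed subscheme of $\cY_1$ \emph{admissible} if its generic fiber meets $U=\pi_1^{-1}(X\setminus I(g))$. Put
\[
\Phi=a\,\oL_0^k+b\,\oL_0^{k-1}\oF-\oL_1^k.
\]
We claim that $\Phi\cdot\oM_1\cdots\oM_j\cdot\cZ\geqslant0$ for all nef $\oM_1,\dots,\oM_j$ on $\cY_1$ and all admissible $\cZ$ of dimension $k+j$. For $j=0$ this is the hypothesis.

For $j\geqslant1$, take a projective birational morphism $\cZ'\to\cZ$ with $\cZ'$ normal and generically smooth, and an arithmetically ample $\overline A_0$ on $\cZ'$. Let $T$ be the union, in the generic fiber, of the exceptional locus and the complement of the preimage of $U$. Apply the theorem to $T$ and $\overline A=t\oM_j+\overline A_0$, where $t$ is a positive integer. Every component of $\divi(s_\nu)$ maps birationally onto an admissible subscheme. So \eqref{eq:restrict} and the induction hypothesis give, as $\nu\to\infty$,
\[
\Phi\cdot\oM_1\cdots\oM_{j-1}\cdot(t\oM_j+\overline A_0)\cdot\cZ'\geqslant0.
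\]
Dividing by $t$ and letting $t\to\infty$ proves the claim.

Now take $\cZ=\cY_1$, and intersect $\Phi$ with $\oL_0^{d-k}\oF$ and with $\oL_0^{d+1-k}$. We obtain
\[
\deg_k(g)\leqslant a\,H^d,\qquad\adeg_k(g)\leqslant a\,\oH^{d+1}+b\,H^d,
\]
which proves (2).
\qed

\end{document}
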